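\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
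\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Sharp conditions on the weight]{Sharp conditions on the weight for parabolic equations with singular degenerate coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider divergence form parabolic equations whose coefficients are the product of a weight $\mu(x_n)$ and a uniformly elliptic matrix with small partial mean oscillation, in the whole space or in the half space with the conormal boundary condition. Dong and Phan proved gradient estimates in $L^q(\mu)$ under an $A_1$ type condition, and later for powers of the distance to the boundary. We find the exact condition. For $q>2$ and an arbitrary weight, the local Calder\'on--Zygmund estimate holds if and only if $\mu$ is doubling and is an $A_{q'}$ weight away from the boundary. Within a class containing all $A_2$ weights and all integrable powers of the distance to the boundary, the global estimate holds if and only if $\mu$ is an $A_{\min\{q,q'\}}$ weight away from the boundary. We also characterize the time-independent weights $w$ for which the gradient estimate holds in $L^q(w)$. In the whole space the condition is that both $w$ and $w\mu^{-q}$ are $A_q$ weights.
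\end{abstract}

\maketitle

\section{Introduction and main results}

Let $J$ be either $\bR$ or $\bR_+=(0,\infty)$. Put $\Omega=\bR^{n-1}\times J$ and $\Omega_T=(-\infty,T)\times\Omega$, where $n\ge1$ and $T\in(-\infty,\infty]$. Let $\mu:J\to(0,\infty)$ be integrable on bounded subsets of $J$, with $1/\mu\in L^1_{\rm loc}(J)$. The subject of this paper is the equation
\begin{equation}\label{eq}
\mu(x_n)\big(a_0(x_n)u_t+\lambda u\big)-\dv[\mu(x_n)(\A\nabla u-\F)]=\mu(x_n)\big(f_1+\sqrt\lambda f_2\big),
\end{equation}
where $\lambda\ge0$. When $J=\bR_+$, it is always accompanied by the conormal condition
\begin{equation}\label{bc}
\lim_{x_n\to0^+}\mu(x_n)(\A\nabla u-\F)_n=0.
\end{equation}
The coefficients $a_0(x_n)$ and $\A(t,x)$ are measurable, $\A$ need not be symmetric, and for some $\Lambda\ge1$
\begin{equation}\label{ell}
\Lambda^{-1}\le a_0\le\Lambda,\qquad \Lambda^{-1}|\xi|^2\le \A\xi\cdot\xi,\qquad |\A|\le\Lambda .
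\end{equation}
We ask for which weights $\mu$, and in which weighted Lebesgue spaces, $\cD u:=(\sqrt\lambda u,Du)$ is controlled by $\G:=(f_2,\F)$.

Such equations describe layered media of unbounded contrast, and for power weights they include the extension problem of \cite{CS}. H\"older regularity for elliptic equations with $A_2$ weights goes back to \cite{FKS}. Gradient estimates for general weights were proved in \cite{CMP,BDGP} under smallness assumptions on the oscillation of the weight itself; see \cite{SU} for negative results beyond the $A_2$ class.

For weights of one variable, smallness is not needed. After the elliptic work \cite{MP}, Dong and Phan \cite{DP1} proved local and global $L^q(\mu)$ estimates for \eqref{eq} with partially VMO coefficients. They assume an $A_1$ type condition in the interior, and in the half space also $\mu\in A_2$. This excludes, for instance, every weight that tends to zero at an interior point. In \cite{DP2} they treated $\mu=x_n^\alpha$ in the half space for all $\alpha>-1$, with additional Muckenhoupt weights and mixed norms; see also \cite{MNS} for model operators. These two papers are the closest to ours. More recent work concerns a weight in front of $u_t$ only \cite{FP}, or weights with Lipschitz logarithm \cite{KR}.

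We need some definitions. Write $z=(t,x',x_n)=(z',x_n)$ and $\mu(dz)=\mu(x_n)\,dz$. A \emph{cube} of radius $r$ is a set
\[
Q=Q_r(z_0)=\{z\in\Omega_T:\ |t-t_0|<2r^2,\ \max_i|x_i-x_{0i}|<r\},\qquad z_0\in\overline{\Omega_T},
\]
and $kQ=Q_{kr}(z_0)$. With $\bar\A_Q(x_n)$ the average of $\A$ in $z'$ over $Q$, we set
\[
\A^\#(Q)=\fint_Q|\A-\bar\A_Q(x_n)|\,d\mu,\qquad
\norm{g}_{s,Q}=\Big(\fint_Q|g|^s\,d\mu\Big)^{1/s}.
\]
Up to constant factors, $\A^\#$ is the partial mean oscillation used in \cite{DP1,DP2}. A \emph{weak solution} in $\cO$, where $\cO$ is a cube or $\Omega_T$, satisfies
\[
\int(-a_0u\varphi_t+\lambda u\varphi+\A Du\cdot D\varphi)\,d\mu=\int(\G\cdot\cD\varphi+f_1\varphi)\,d\mu
\]
for smooth $\varphi$ with bounded support that vanish near $\partial\cO$, except possibly on the flat boundary $\{x_n=0\}$ when $J=\bR_+$. It is an \emph{energy solution} if $u,Du\in L^2(\cO,\mu)$. The \emph{model equation} is \eqref{eq} with $\A=\Id$, $a_0=1$ and $f_1=0$.

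For $1<p\le2$ we write $\mu\in A_p^\circ(M_0,R_0)$ if
\begin{equation}\label{Ap}
\Big(\fint_I\mu\,dy\Big)\Big(\fint_I\mu^{-\frac1{p-1}}\,dy\Big)^{p-1}\le M_0
\quad\text{whenever } |I|\le\min\{R_0,\dist(I,\partial J)\}
\end{equation}
for intervals $I\subset J$, and if, in the case $J=\bR_+$,
\begin{equation}\label{rd}
\int_0^y\mu\,ds\le M_0\int_y^{2y}\mu\,ds\qquad\text{for }0<y\le R_0.
\end{equation}
For $J=\bR$ this is the $A_p$ condition on scales below $R_0$. For $J=\bR_+$ it says that $\mu$ is doubling on those scales and is an $A_p$ weight away from the boundary. In particular, there are $N\ge n+2$ and $M_1$ such that
\begin{equation}\label{dim}
\mu(Q)\le M_1(R/r)^N\mu(P)\quad\text{for cubes $P\subset Q$ of radii $r\le R\le R_0$}.
\end{equation}

Our first theorem covers the interior and the boundary at once. As usual, $q'=q/(q-1)$.

\begin{theorem}\label{thm-loc}
\textup{(i)} Let $q\ge2$ and $\mu\in A^\circ_{q'}(M_0,R_0)$. Let \eqref{dim} hold and put $1/q_*=1/q+1/N$. There is $\delta=\delta(n,\Lambda,M_0,q)>0$ with the following property. Let $Q$ be a cube of radius $R\le R_0/8$, and let $\A^\#(P)\le\delta$ for all cubes $P\subset2Q$. If $u$ is an energy solution of \eqref{eq} in $2Q$ with $\lambda\ge0$, then
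\begin{equation}\label{loc}
\norm{\cD u}_{q,Q}\le C\big(\norm{\cD u}_{2,2Q}+\norm{\G}_{q,2Q}+R\norm{f_1}_{q_*,2Q}\big),
\end{equation}
where $C=C(n,\Lambda,M_0,M_1,N,q)$. The first term on the right may be replaced by $R^{-1}\norm{u}_{2,2Q}$.

\textup{(ii)} Conversely, let $q>2$ and let $\mu$ be any weight as in the first paragraph. Suppose that \eqref{loc} holds, with one constant $C$, for all cubes of radius at most $R_0/8$ and all energy solutions of the model equation with $\lambda=0$. Then $\mu\in A^\circ_{q'}(M_0,R_0)$ for some $M_0=M_0(q,C)$.
\end{theorem}

In the global results we take $f_1=0$; Remark \ref{rem-f1} restores this term.

\begin{theorem}\label{thm-glob}
Let $1<q<\infty$ and $q_0=\min\{q,q'\}$.

\textup{(i)} Let $\mu\in A^\circ_{q_0}(M_0,R_0)$. There are positive constants $\delta,\lambda_0,C$, depending only on $n,\Lambda,M_0,q$, with the following property. If $\A^\#(Q)\le\delta$ for all cubes of radius at most $R_0$ and $\lambda\ge\lambda_0R_0^{-2}$, then for each $\G\in L^q(\Omega_T,\mu)$ there is a unique weak solution of \eqref{eq} in $\Omega_T$ with $\cD u\in L^q(\Omega_T,\mu)$, and
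\begin{equation}\label{glob}
\norm{\cD u}_{L^q(\Omega_T,\mu)}\le C\norm{\G}_{L^q(\Omega_T,\mu)}.
\end{equation}

\textup{(ii)} Conversely, let $\mu\in A_2^\circ(M_0,R_0)$ and $T=\infty$. Suppose that \eqref{glob} holds, with one constant $C$, for all large $\lambda$ and all energy solutions of the model equation with $\G\in L^2(\mu)\cap L^q(\mu)$. Then $\mu\in A^\circ_{q_0}(M,R_0)$ for some $M$.
\end{theorem}

This is a special case of a theorem in which the weight in the norm is unrelated to the weight in the equation. We factor $\mu=\rho\beta$, where
\[
\rho\equiv1\quad\text{if }J=\bR,\qquad \rho(y)=\frac1y\int_0^y\mu\,ds\quad\text{if }J=\bR_+,
\]
and we put $\nu(dz)=\rho(x_n)\,dz$. Thus $d\mu=\beta\,d\nu$. For a weight $w$ on $\Omega_T$ and a measure $\sigma$, let
\[
[w]_{A_q(\sigma)}=\sup_Q\Big(\fint_Qw\,d\sigma\Big)\Big(\fint_Qw^{1-q'}d\sigma\Big)^{q-1},
\]
the supremum being over cubes of radius at most $R_0$. We write $w\in\cA_q(K,R_0)$ if
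\begin{equation}\label{class}
[w]_{A_q(\nu)}\le K\qquad\text{and}\qquad[w\beta^{-q}]_{A_q(\nu)}\le K.
\end{equation}

\begin{theorem}\label{thm-w}
Let $1<q<\infty$, $\mu\in A_2^\circ(M_0,R_0)$ and $X=L^q(\Omega_T,w\,d\nu)$.

\textup{(i)} If $w\in\cA_q(K,R_0)$, then the conclusion of Theorem \ref{thm-glob}\,\textup{(i)} holds with $X$ in place of $L^q(\Omega_T,\mu)$. The constants depend only on $n,\Lambda,M_0,K,q$.

\textup{(ii)} Conversely, let $T=\infty$ and let $w=w(x)$ be positive and finite a.e. Suppose that $\norm{\cD u}_X\le C\norm{\G}_X$ for all $\lambda\ge\lambda_1R_0^{-2}$ and all energy solutions of the model equation with $\G\in L^2(\mu)\cap X$. Then $w\in\cA_q(K,R_0)$ for some $K=K(n,M_0,q,C,\lambda_1)$.
\end{theorem}

\begin{corollary}\label{cor-mixed}
Let $1<s<\infty$, $w_0\in A_s(\bR)$, and $w_1=w_1(x)\in\cA_q(K,R_0)$. Then Theorem \ref{thm-w}\,\textup{(i)} holds for
$X=L^s\big((-\infty,T),w_0\,dt;L^q(\Omega,w_1\,d\nu)\big)$, with constants depending also on $s$ and $[w_0]_{A_s}$.
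\end{corollary}

\begin{remark} We compare these statements with earlier ones.
\begin{itemize}
\item[(i)] An $A_1$ type condition implies \eqref{Ap} for every $p>1$. For $\mu\in A_2(\bR)$ one may take $N=n+3$, and then $q_*$ does not exceed the exponent $ql_0'$ required of $f_1$ in \cite{DP1}. For $\mu=1$ one has $N=n+2$, and $q_*$ is the parabolic Sobolev exponent.
\item[(ii)] Let $J=\bR$ and $\mu=|x_n|^\alpha$ with $0<\alpha<1$, a case covered by neither \cite{DP1} nor \cite{DP2}. Then \eqref{glob} holds exactly when $1+\alpha<q<1+1/\alpha$. For $|\alpha|<1$, the estimate in $L^q(|x_n|^\gamma dz)$ holds exactly when
\[
\max\{0,q\alpha\}-1<\gamma<\min\{0,q\alpha\}+q-1.
\]
\item[(iii)] If $J=\bR_+$ and $\mu=x_n^\alpha$ with $\alpha>-1$, then $\beta$ is constant and $\cA_q=A_q(\mu)$. We recover the global divergence form theorems of \cite{DP2}, and see that their class of spatial weights cannot be enlarged.
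\item[(iv)] No maximum principle is used in the proofs of the estimates, so they hold without change for strongly elliptic systems. The argument of \cite{DP2} uses Moser's iteration and is confined to scalar equations.
\item[(v)] The constants do not depend on $R_0$. If the hypotheses hold for every $R_0$, then every $\lambda>0$ is allowed.
\end{itemize}
\end{remark}

The converse statements have two limitations. First, Theorem \ref{thm-w}\,(ii) says nothing about weights that depend on $t$. Second, the global converses, unlike the local one, presuppose $\mu\in A_2^\circ$, and we do not classify the weights outside this class for which \eqref{glob} holds. Other mechanisms appear there. For $\mu=|x_n|^\alpha$ with $\alpha\ge1$ the problem splits into two half space problems, and \cite{HS} exhibits related phenomena for Riesz transforms on the line.

The proofs in \cite{DP1,DP2} rest on the boundedness of $Du$ for homogeneous equations with frozen coefficients. This fails for us, as the solution $u=\int^{x_n}1/\mu$ shows. What remains true is that $D_{x'}u$ and the normalized flux $\beta(\A Du)_n$ are H\"older continuous. The two conditions in \eqref{class} correspond to these two quantities, much as in Bloom's theorem on commutators \cite{Bl}. The idea of estimating $(\A Du)_n$ instead of $D_nu$ is taken from Dong and Kim \cite{DK1}, and the comparison on a much larger cube follows Krylov \cite{Kr}. We combine these with Lerner's local oscillation decomposition \cite{Le} to get a pointwise sparse bound, in which the indicator function of a cube is multiplied by an explicit singular profile. For uniformly elliptic equations, sparse gradient bounds were obtained in \cite{SWW}.

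Section \ref{sec-w} collects weighted inequalities. Section \ref{sec-lip} treats homogeneous equations whose coefficients depend only on $x_n$, and Section \ref{sec-dec} contains the sparse bound. Theorem \ref{thm-loc} is proved in Section \ref{sec-loc}, and the global results in Section \ref{sec-glob}.

\section{Weighted inequalities}\label{sec-w}

From now on $y=x_n$. Except in the proof of Theorem \ref{thm-loc}\,(ii), we assume $\mu\in A_2^\circ(M_0,R_0)$; note that $A_p^\circ\subset A_2^\circ$. Constants never depend on $\lambda$ or $R_0$, and $a\approx b$ means $C^{-1}b\le a\le Cb$.

Cubes are the balls of the metric $\max\{\sqrt{|t-\tilde t|/2},\max_i|x_i-\tilde x_i|\}$. After a translation, $T$ is $0$ or $\infty$. Then the standard parabolic dyadic boxes in $\Omega_T$ are cubes, which we call \emph{dyadic}. The projection of $Q$ on the $y$-axis is denoted by $I_Q$. The cube $Q_r(z_0)$ is \emph{interior} if $J=\bR$ or $x_{0n}\ge8r$.

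An $A_p$ condition forces a weight, and also its dual weight, to have comparable masses on neighbouring sets of the same size. Hence \eqref{Ap} persists for $|I|\le k\min\{R_0,\dist(I,\partial J)\}$, and all our conditions on weights persist with $kR_0$ in place of $R_0$, with constants depending also on $k$. Every cube below has radius at most a fixed multiple of $R_0$.

We use the following standard facts for an absolutely continuous doubling measure $\sigma$; see \cite{Ca,ST}. A weight $v\in A_q(\sigma)$ satisfies a reverse H\"older inequality, it belongs to $A_{q/p}(\sigma)$ for some $p>1$, and the maximal operator of $\sigma$ is bounded on $L^q(v\,d\sigma)$. The constants depend only on $n$, $q$, the doubling constant and $[v]_{A_q(\sigma)}$. The local versions follow by applying these facts in cubes of radius $3R_0$ with bounded overlap.

\subsection{The factorization of the weight}
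Put $m(y)=\int_0^y\mu\,ds$ when $J=\bR_+$, and
\[
\beta_Q=\frac{\mu(Q)}{\nu(Q)},\qquad H_Q=1+\frac{\beta_Q}{\beta},\qquad
\av{g}_Q=\fint_Q|g|H_Q\,d\mu=\fint_Q|g|\,d\mu+\fint_Q|g|\,d\nu .
\]

\begin{lemma}\label{lem-fac}
The measures $\mu$ and $\nu$ are doubling, and for every cube $Q$
\begin{equation}\label{beta}
\fint_{I_Q}\beta^{\pm1}\,dy\approx\fint_Q\beta^{\pm1}\,d\nu\approx\beta_Q^{\pm1}.
\end{equation}
If $Q$ is interior, then $\rho$ is comparable to a constant on $2Q$. Otherwise $\beta_Q\approx1$. For $1<p\le 2$, we have $\mu\in A_p^\circ$ if and only if $\beta\in A_p(\nu)$. Consequently, $\mu\in A_{q_0}^\circ$ if and only if $\beta\in\cA_q$.
\end{lemma}

\begin{proof}
Only $J=\bR_+$ needs proof. Let $Q$ be interior. By \eqref{Ap}, the mass of $I_{2Q}$ is at most $C$ times that of the adjacent interval of equal length on its left. So $m$ and $\rho$ are comparable to constants on $2Q$, and the assertions for $Q$ reduce to \eqref{Ap}.

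If $Q$ is not interior and has radius $r$, then $I_Q\subset(0,9r)$. Split $(0,9r)$ into intervals $I=(a,2a)$. By \eqref{Ap} and \eqref{rd}, $\rho\approx\fint_I\mu\,dy$ on each $I$. Hence $\nu(I)\approx\mu(I)$, and the averages of $\beta^{\pm1}$ over $I$ are comparable to $1$ for both $dy$ and $\nu$. The same is true of $\beta^{-1/(p-1)}$ if $\mu\in A_p^\circ$. Moreover, $I_Q$ contains an interval of length $r/2$ at distance at least $r/2$ from $0$, whose mass is comparable to $m(9r)$ by \eqref{Ap} and \eqref{rd}. Summing over $I$ proves the assertions for $Q$.

Finally, $\beta^{1-q}\in A_q(\nu)$ is equivalent to $\beta\in A_{q'}(\nu)$.
\end{proof}

By \eqref{beta}, both $\beta$ and $1/\beta$ are $A_2$ weights for $dy$ and for $\nu$. H\"older's inequality and the reverse H\"older inequality therefore give $p_1>1$ and $\theta\in(0,1)$ such that
\begin{equation}\label{hol}
\av{g}_Q\le C\norm{g}_{2,Q},\qquad \fint_Q|g|\,d\mu\le C\Big(\fint_Q|g|^{p_1}\,d\nu\Big)^{1/p_1},
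\end{equation}
\begin{equation}\label{Hint}
\norm{H_Q}_{2+\theta,Q}\le C,\qquad \norm{\beta/\beta_Q}_{\theta,Q}\le C.
\end{equation}
For cubes $P\subset Q$ of radii $r\le R$, they also give $\int_{I_P}\beta^{\pm1}dy\le C(r/R)^\theta\int_{I_Q}\beta^{\pm1}dy$. In view of \eqref{beta}, this means that
\begin{equation}\label{ratio}
\frac rR(\beta_P+\beta_Q)\le C\Big(\frac rR\Big)^\theta\min\{\beta_P,\beta_Q\}.
\end{equation}

The next well-known lemma uses only that $\mu$ is doubling.

\begin{lemma}\label{lem-self}
Let $0<s_1<s_2$ and $g\in L^{s_1}(2Q,\mu)$. Suppose that $\norm{g}_{s_2,P}\le C\norm{g}_{s_1,2P}$ whenever $2P\subset2Q$. Then $\norm{g}_{s_2,\frac32Q}\le C_s\norm{g}_{s,2Q}$ for every $s>0$.
\end{lemma}

\begin{proof}
A covering by small cubes gives $\norm{g}_{s_2,aQ}\le C(b-a)^{-k}\norm{g}_{s_1,bQ}$ for $3/2\le a<b\le2$ and some $k$. For $s<s_1$ and $b\le7/4$, H\"older's and Young's inequalities bound the right-hand side by $\frac12\norm{g}_{s_2,bQ}+C(b-a)^{-k'}\norm{g}_{s,2Q}$. Now apply the iteration lemma \cite[Lemma 4.3]{HL}.
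\end{proof}

\subsection{Maximal functions and approximation}
Let $\cM g(z)=\sup\av{g}_Q$, the supremum being over cubes $Q\ni z$ of radius at most $R_0$, and let $\cM_pg=(\cM|g|^p)^{1/p}$. The dual of $X=L^q(w\,d\nu)$ for the pairing $\int gh\,d\mu$ is
\[
X'=L^{q'}(w^*d\nu),\qquad w^*=(w\beta^{-q})^{1-q'}.
\]
Since $w^*\beta^{-q'}=w^{1-q'}$, the condition $w\in\cA_q$ is equivalent to $w^*\in\cA_{q'}$.

\begin{lemma}\label{lem-max}
If $w\in\cA_q(K,R_0)$, then $\cM_p$ is bounded on $X$ and on $X'$ for all $p\ge1$ sufficiently close to $1$. The range of $p$ and the bounds depend only on $n,M_0,K,q$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $X$. The maximal operator of $\nu$ is covered by $w\in A_q(\nu)$. For that of $\mu$ we need $w/\beta\in A_q(\mu)$. Let $a_1,a_2$ be the normalized $L^q(Q,\nu)$ norms of $w^{1/q}$ and $w^{1/q}/\beta$. Let $b_1,b_2$ be the normalized $L^{q'}(Q,\nu)$ norms of $w^{-1/q}$ and $\beta w^{-1/q}$. By \eqref{class}, $a_1b_1\le K^{1/q}$ and $a_2b_2\le K^{1/q}$. By H\"older's inequality, $a_2b_1\ge\fint_Q\beta^{-1}d\nu\ge1/\beta_Q$. Therefore
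\[
\Big(\fint_Q\frac w\beta\,d\mu\Big)^{1/q}\Big(\fint_Q\Big(\frac w\beta\Big)^{1-q'}d\mu\Big)^{1/q'}=\frac{a_1b_2}{\beta_Q}\le K^{2/q}.\qedhere
\]
\end{proof}

Ordinary mollification does not commute with $a_0\mu\,\partial_t$, so we use a substitute. Let $T=\infty$. Take an even function $0\le\phi\in C_0^\infty(-1,1)$ with $\sum_k\phi(\cdot-k)=1$ and $\phi\ge1/2$ on $[-1/2,1/2]$. Put $\phi_k(y)=\phi(y/\varepsilon-k)$ for $k\varepsilon\in\overline J$. Let $u_\varepsilon$ be the convolution of $u$ in $z'$ with an even mollifier at parabolic scale $\varepsilon$, and set
\[
S_\varepsilon u(z',y)=\sum_k\phi_k(y)\,c_k(z'),\qquad c_k(z')=\frac{\int_Ju_\varepsilon(z',\cdot)\phi_ka_0\,d\mu}{\int_J\phi_ka_0\,d\mu}.
\]
The function $S_\varepsilon u$ is smooth. The operator $S_\varepsilon$ is symmetric for the measure $a_0\,d\mu$, and $\partial_tS_\varepsilon$ is antisymmetric.

\begin{lemma}\label{lem-app}
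Let $w\in\cA_q$ and $u,Du\in X$. For small $\varepsilon$, the functions $S_\varepsilon u$, $DS_\varepsilon u$ and $\partial_tS_\varepsilon u$ belong to $X$. As $\varepsilon\to0$, $S_\varepsilon u\to u$ strongly and $DS_\varepsilon u\to Du$ weakly in $X$.
\end{lemma}

\begin{proof}
For $I=I_Q$ and $s\in I$, we have $\mu(I\cap\{y<s\})\le C|I|\beta_Q\rho(s)$. For interior cubes this follows from Lemma \ref{lem-fac}, and for the others from $m(s)=s\rho(s)$. Consequently
\[
\fint_I\fint_I|g(y_1)-g(y_2)|\,d\mu\,d\mu\le\frac2{\mu(I)}\int_I|g'(s)|\,\mu(I\cap\{y<s\})\,ds\le C|I|\fint_I|g'|\,d\nu .
\]
We apply this to $c_k-c_{k+1}$ and obtain $|DS_\varepsilon u|\le C\cM(Du)$. Clearly $|S_\varepsilon u|+\varepsilon^2|\partial_tS_\varepsilon u|\le C\cM u$. By Lemma \ref{lem-max} and the density of continuous functions with compact support, $S_\varepsilon u\to u$ in $X$. The gradients are bounded in the reflexive space $X$, so they converge weakly.
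\end{proof}

The same construction without $t$, together with cut-off functions and Mazur's lemma, shows that $C_0^\infty(\overline\Omega)$ is dense in $W^{1,2}(\Omega,\mu)$. So the usual energy theory applies. For $\lambda>0$, $f_1=0$ and $\G\in L^2(\mu)$, there is a unique energy solution in $\bR\times\Omega$. For $\lambda\ge0$, data in $L^2(\mu)$ with bounded support \emph{generate} a solution that vanishes before their support. In both cases
\begin{equation}\label{energy}
\sup_t\norm{u(t)}_{L^2(\Omega,\mu)}+\norm{\cD u}_{L^2(\mu)}\le C\norm{\G}_{L^2(\mu)}+C\int\norm{f_1(t)}_{L^2(\Omega,\mu)}\,dt.
\end{equation}
The \emph{adjoint equation} has $-\partial_t$ and $\A^{\rm T}$ in place of $\partial_t$ and $\A$. If $v$ is its solution with data $\G^*,f_1^*$, then
\begin{equation}\label{dual}
\int(\cD u\cdot\G^*+uf_1^*)\,d\mu=\int(\G\cdot\cD v+f_1v)\,d\mu .
\end{equation}

\section{Lipschitz type estimates}\label{sec-lip}

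Let $\bar\A=\bar\A(y)$ satisfy \eqref{ell}, and let $Q$ be a cube of radius $R$. In this section $h$ is an energy solution of
\begin{equation}\label{hom}
\mu(a_0h_t+\lambda h)-\dv[\mu\bar\A\nabla h]=0\quad\text{in }2Q,
\end{equation}
with $\lambda\ge0$. We split $\cD h$ into
\[
\cX h=(\sqrt\lambda h,D_{x'}h)\qquad\text{and}\qquad \cW h=\beta(\bar\A Dh)_n,
\]
so that $|\cD h|\approx|\cX h|+|\cW h|/\beta$.

Every cube is covered by a bounded number of cubes of comparable radius, each either interior or centred on $\{y=0\}$. In proving pointwise bounds we may therefore assume that $Q$ is of one of these two types, and that $R=1$. By the same covering, $2Q$ may be replaced in the results by $kQ$ for any $k>1$.

\begin{lemma}\label{lem-lip}
In $Q$ we have
\[
|h|+R^2|h_t|+R|\cX h|+R\beta_Q^{-1}|\cW h|\le C\norm{h}_{2,2Q}.
\]
In particular $R|\cD h|\le CH_Q\norm{h}_{2,2Q}$. For cubes $P\subset Q$ of radius $r\le R$, we have $\osc_Ph\le C(r/R)^\theta\norm{h}_{2,2Q}$.
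\end{lemma}

\begin{proof}
The last assertion follows from the first by integration, \eqref{beta} and \eqref{ratio}. To prove the first, let $R=1$ and $\norm{h}_{2,2Q}=1$. After convolution in $z'$ with a kernel supported in the past, we may assume that $h$ is smooth in $z'$. Let $\cF$ be the family of the functions $\lambda^{j/2}\partial_t^kD_{x'}^lh$, all of which solve \eqref{hom}. We show that $|g|+|\cW g|/\beta_Q\le C$ in $Q$ for each $g\in\cF$, where $C$ may depend on $j,k,l$.

\smallskip
\noindent{\bf Step I: tangential derivatives.} This step follows \cite{DP1}. Let $\eta$ be a cut-off function and $g\in\cF$. With all norms in $L^2(\mu)$, testing with $g\eta^2$ gives $\norm{\eta\cD g}\le C\norm{g}_{L^2(\operatorname{supp}\eta,\mu)}$. Testing the equation for $g_t$ with $g_t\eta^4$ gives $\norm{\eta^2\cD g_t}\le C\norm{\eta g_t}$. Testing the equation for $g$ with $g_t\eta^2$ gives
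\[
\norm{\eta g_t}^2\le C\norm{\cD g}_{L^2(\operatorname{supp}\eta,\mu)}\big(\norm{\eta^2\cD g_t}+\norm{\eta g_t}\big).
\]
Hence
\begin{equation}\label{time}
\norm{\eta g_t}\le C\norm{\cD g}_{L^2(\operatorname{supp}\eta,\mu)}.
\end{equation}
By induction, $\norm{g}_{2,\frac32Q}+\norm{Dg}_{2,\frac32Q}\le C$ for all $g\in\cF$. The Sobolev embedding in $z'$ then yields, with $I=I_Q$,
\begin{equation}\label{slice}
\fint_I\sup_{z'}(|g|+|Dg|)^2\,d\mu\le C,
\end{equation}
the supremum being over the projection of $Q$. By the equation, the flux $V_g=\mu(\bar\A Dg)_n=\rho\,\cW g$ satisfies
\begin{equation}\label{ode}
\partial_yV_g=\mu\Big(a_0g_t+\lambda g-\sum_{i<n}(\bar\A DD_ig)_i\Big).
\end{equation}
If $Q$ is centred on $\{y=0\}$, then $V_g$ vanishes at $y=0$ by the conormal condition.

\smallskip
\noindent{\bf Step II: interior cubes.} For fixed $z'$, \eqref{slice}, \eqref{ode} and \eqref{Ap} give
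\begin{align*}
|g|&\le\fint_I|g|\,d\mu+\int_I|\partial_yg|\,dy\le C+C\Big(\mu(I)\int_I\frac{dy}\mu\Big)^{1/2}\le C,\\
|V_g|&\le\fint_I|V_g|\,dy+\int_I|\partial_yV_g|\,dy\le C\mu(I).
\end{align*}
Since $\mu(I)\approx\rho\beta_Q$, we are done.

\smallskip
\noindent{\bf Step III: boundary cubes.} Here $\beta_Q\approx1$. Multiplying $\mu$ by a constant, we assume $m(1)=1$. By doubling, $m(y)\ge cy^{k_0}$ on $(0,1)$ for some $k_0\ge1$. For $0\le a\le1/2$, consider the statement
\begin{equation}\label{Pa}
|g|+|\cW g|\le Cm(y)^{-a}\quad\text{in $Q$, for every }g\in\cF.
\end{equation}
It holds for $a=1/2$. Indeed, \eqref{slice} and \eqref{ode} give $|V_g|\le Cm^{1/2}$, and $\cW g=yV_g/m$. The bound for $g$ follows as in Step II, with $(y/2,y)$ in place of $I$.

Suppose that \eqref{Pa} holds for some $a>0$. Then $|Dg|\le C(1+1/\beta)m^{-a}$ for every $g\in\cF$. On each interval $(s,2s)$, $m$ is comparable to a constant and the masses of $\mu$ and $\nu$ are comparable. So \eqref{ode} gives
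\[
|V_g(y)|\le C\int_0^ym^{-a}\,(d\mu+d\nu)\le C\int_0^ym^{-a}\,d\mu\le Cm(y)^{1-a}.
\]
Let $b=\min\{a,1/(2k_0)\}$, so that $m(s)^{-b}\le Cs^{-1/2}$. We obtain $|\cW g|\le Cym^{-a}\le Cm^{b-a}$. Since $1/\beta$ has bounded averages on the intervals $(s,2s)$, we also obtain
\[
|g(z',y)|\le|g(z',1)|+Cm(y)^{b-a}\int_y^1s^{-1/2}(1+1/\beta)\,ds\le Cm(y)^{b-a}.
\]
Thus \eqref{Pa} holds with $a-b$ in place of $a$. After finitely many steps we reach $a=0$.
\end{proof}

\begin{proposition}\label{prop-osc}
Let $0<s\le2$ and $E=\norm{\cD h}_{s,2Q}$. There is $C=C(n,\Lambda,M_0,s)$ such that
\begin{equation}\label{sup}
|\cX h|+\beta_Q^{-1}|\cW h|\le\frac{CE}{1+R\sqrt\lambda}\quad\text{in }Q,
\end{equation}
and, for all cubes $P\subset Q$ of radius $r\le R$,
\begin{equation}\label{osc}
\osc_P\cX h+\frac{\osc_P\cW h}{\min\{\beta_P,\beta_Q\}}\le C\Big(\frac rR\Big)^\theta E.
\end{equation}
\end{proposition}

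\begin{proof}
First let $s=2$ and $R=1$. We claim that in $Q$
\begin{equation}\label{der}
\begin{aligned}
|\cX h|+|D_{z'}\cX h|&\le CE,&\qquad|\partial_y\cX h|&\le CH_QE,\\
|\cW h|+|D_{z'}\cW h|&\le C\beta_QE,&\qquad|\partial_y\cW h|&\le C(\beta+\beta_Q)E.
\end{aligned}
\end{equation}
By \eqref{time}, the solutions $\sqrt\lambda h$, $D_{x'}h$ and $h_t$ have $\norm{\cdot}_{2,\frac32Q}$ norm at most $CE$. Lemma \ref{lem-lip} applied to them gives the first line of \eqref{der} and the bound for $D_{z'}\cW h$. With \eqref{ode}, it also gives $|\partial_yV_h|\le C\mu H_QE$.

If $Q$ is interior, then $\fint_Q|V_h|\,dz+\osc_QV_h\le C\mu(I_Q)E$, whence $|\cW h|\le C\beta_QE$. If $Q$ is centred on $\{y=0\}$, integration from $0$ gives $|V_h|\le Cm(y)E$, whence $|\cW h|\le CyE$.

It remains to bound $\partial_y\cW h$. This is immediate if $J=\bR$. If $J=\bR_+$, then
\[
\partial_y\cW h=\frac{\partial_yV_h}\rho-\frac{\beta-1}y\,\cW h .
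\]
The first term is at most $C(\beta+\beta_Q)E$. So is the second. For boundary cubes this follows from $|\cW h|\le CyE$. For interior cubes it follows from $y\ge1$ and $\beta_Q\approx y\mu(I_Q)/m(y)\le Cy$. This proves \eqref{der}.

Integrating \eqref{der} and using \eqref{beta}, we get
\[
\osc_P\cX h\le Cr(1+\beta_Q/\beta_P)E,\qquad\osc_P\cW h\le Cr(\beta_P+\beta_Q)E.
\]
Now \eqref{osc} follows from \eqref{ratio}. Estimate \eqref{sup} follows from \eqref{der} if $\lambda\le1$. If $\lambda>1$, it follows from Lemma \ref{lem-lip}, because $\norm{h}_{2,2Q}\le E/\sqrt\lambda$.

Finally, \eqref{sup} and \eqref{Hint} give $\norm{\cD h}_{2+\theta,P}\le C\norm{\cD h}_{2,2P}$ whenever $2P\subset2Q$. By Lemma \ref{lem-self}, $\norm{\cD h}_{2,\frac32Q}\le C\norm{\cD h}_{s,2Q}$, which settles the case $s<2$.
\end{proof}

\section{Decomposition of solutions and a sparse bound}\label{sec-dec}

\subsection{An estimate for data supported in a cube}
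Put $s_0=1/(2p_1)$, with $p_1$ from \eqref{hol}.

\begin{lemma}\label{lem-weak}
Let $\G\in L^2(\mu)$ be supported in a cube $Q$. Let $v$ be the solution generated by $\G$ for the equation with coefficients $\bar\A(y)$ and $f_1=0$. Then $\norm{\cD v}_{s_0,Q}\le C\av{\G}_Q$.
\end{lemma}

\begin{proof}
We may assume $T=\infty$. Write $\G=\G^0+(0,g_0\bar\A\mathbf e_n)$ with $g_0=\F_n/\bar\A_{nn}$. The last component of $\G^0$ vanishes, and
\[
\int\G\cdot\cD\varphi\,d\mu=\int\G^0\cdot\cX\varphi\,d\mu+\int g_0\,\cW^*\varphi\,d\nu,\qquad\cW^*\varphi=\beta(\bar\A^{\rm T}D\varphi)_n .
\]
So it suffices to treat a right-hand side $\varphi\mapsto\int g\cdot\cY\varphi\,d\sigma$, where $(\cY,\sigma)$ is $(\cX,\mu)$ or $(\cW^*,\nu)$. Denote the corresponding $\cD v$ by $\cT g$, and assume $\fint_Q|g|\,d\sigma=1$.

For large $\alpha$, take the Calder\'on--Zygmund decomposition $g=\gamma+\sum_Pb_P$ at height $\alpha$ with respect to $\sigma$. The dyadic cubes $P\subset3Q$ are disjoint, $b_P$ is supported in $P$, $\int b_P\,d\sigma=0$, $|\gamma|\le C\alpha$, and
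\[
\alpha\sum_P\sigma(P)+\int|\gamma|\,d\sigma+\sum_P\int|b_P|\,d\sigma\le C\sigma(Q).
\]
The series converges in $L^2(\mu)$. By \eqref{energy} and \eqref{hol},
\begin{equation}\label{good}
\int|\cT\gamma|^2\,d\mu\le C\int|\gamma|^2\,d\mu\le C\alpha^{2-1/p_1}\mu(Q).
\end{equation}

Fix $P$ and $k\ge1$ such that $Z_k=2^{k+1}P\setminus2^kP$ meets $Q$. Let $\G^*$ be supported in $Z_k$ with $\norm{\G^*}_{2,2^{k+1}P}=1$, and let $v^*$ be the adjoint solution that it generates. Then $v^*$ solves the homogeneous adjoint equation in $2^kP$. By \eqref{energy} and \eqref{osc}, with time reversed,
\[
\osc_P\cY v^*\le C2^{-k\theta}\frac{\mu(2^kP)}{\sigma(2^kP)}.
\]
By \eqref{dual}, $\int\cT b_P\cdot\G^*d\mu=\int b_P\cdot\cY v^*d\sigma$. Using the cancellation of $b_P$ and taking the supremum over $\G^*$, we find
\[
\norm{1_{Z_k}\cT b_P}_{2,2^{k+1}P}\le\frac{C2^{-k\theta}}{\sigma(2^kP)}\int|b_P|\,d\sigma .
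\]
The first inequality in \eqref{hol} turns this into $\int_{Z_k}|\cT b_P|\,d\sigma\le C2^{-k\theta}\int|b_P|\,d\sigma$. Summing over $k$ and $P$, and discarding $\bigcup_P2P$, we get
\[
\sigma\big(Q\cap\{|\cT(g-\gamma)|>\alpha\}\big)\le C\alpha^{-1}\sigma(Q).
\]
Together with \eqref{good} and the second inequality in \eqref{hol}, this gives
\[
\mu\big(Q\cap\{|\cT g|>2\alpha\}\big)\le C\alpha^{-1/p_1}\mu(Q).
\]
The lemma follows on integrating against $\alpha^{s_0-1}d\alpha$.
\end{proof}

\subsection{The sparse bound}
A family $\cS$ of cubes is \emph{sparse} if the cubes $P\in\cS$ contain pairwise disjoint sets of $\mu$-measure at least $\mu(P)/2$.

\begin{proposition}\label{prop-sparse}
Let $p>1$ and $0<\epsilon<1$. There are $\kappa\ge4$, $\delta>0$ and $C_\epsilon$, depending only on $n,\Lambda,M_0,p,\epsilon$, with the following property. Let $P_0$ be a dyadic cube of radius $r_0\le R_0/\kappa$, and let $\A^\#(\kappa P)\le\delta$ for all dyadic $P\subset P_0$. Let $u$ be an energy solution of \eqref{eq} in $\kappa P_0$, with $f_1=0$ and $\G\in L^2(\kappa P_0,\mu)$. Then there is a sparse family $\cS\ni P_0$ of dyadic subcubes of $P_0$ such that, a.e.\ in $P_0$,
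\begin{equation}\label{sparse}
|\cD u|\le\sum_{P\in\cS}\Big(\epsilon\av{|\cD u|^p}_{\kappa P}^{1/p}+C_\epsilon\av{\G}_{\kappa P}\Big)H_P1_P
+\frac{C_\epsilon\av{\cD u}_{\kappa P_0}}{1+r_0\sqrt\lambda}H_{P_0}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\cW u=\beta(\A Du)_n$. This function does not depend on any freezing of the coefficients, and $|\cD u|\approx|\cX u|+|\cW u|/\beta$. Let $C_1\ge1$ bound the ratio of the $\mu$-measure of the parent of a dyadic cube to that of the cube.

\smallskip
\noindent{\bf Step I: one cube.} Fix a dyadic $P\subset P_0$. Let $Q=\kappa P$ and $\bar\A=\bar\A_Q$, extended by $\Id$ outside $I_Q$. Let $v$ be the solution of the equation with coefficients $\bar\A$ generated by
\[
\big(f_2,\ \F-(\A-\bar\A)Du\big)1_Q .
\]
Then $h=u-v$ solves the homogeneous equation with coefficients $\bar\A$ in $Q$. With $e=|\cD v|+|\A-\bar\A||Du|$, we have
\[
|\cX u-\cX h|\le e,\qquad|\cW u-\cW h|\le C\beta e.
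\]
Since $\A$ is bounded, \eqref{hol} gives $\av{|\A-\bar\A|^{p'}}_Q\le C\delta^{1/2}$. So by H\"older's inequality and Lemma \ref{lem-weak},
\[
\norm{e}_{s_0,Q}\le C\gamma_P,\qquad\text{where}\quad\gamma_P=\av{\G}_Q+\delta^{1/(2p')}\av{|Du|^p}_Q^{1/p}.
\]
Consequently $\norm{\cD h}_{s_0,Q}\le C(\av{\cD u}_Q+\gamma_P)$.

Let $c_P$ and $c_P'$ be the values of $\cX h$ and $\cW h$ at the centre of $P$. By Chebyshev's inequality, doubling and \eqref{Hint}, there is a set $E_P\subset P$ with $\mu(E_P)\le\mu(P)/(4C_1)$ outside which $e\le C_\kappa\gamma_P$ and $\beta\le C\beta_P$ in $P$. Proposition \ref{prop-osc}, applied in $\frac12Q$, shows that
\begin{equation}\label{off}
|\cX u-c_P|\le\Gamma_P,\qquad|\cW u-c_P'|\le\beta_P\Gamma_P\qquad\text{in }P\setminus E_P,
\end{equation}
where $\Gamma_P=C\kappa^{-\theta}\av{\cD u}_{\kappa P}+C_\kappa\gamma_P$ and $C$ does not depend on $\kappa$. It also shows that
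\begin{equation}\label{top}
|c_{P_0}|+\beta_{P_0}^{-1}|c_{P_0}'|\le\frac{C_\kappa}{1+r_0\sqrt\lambda}\big(\av{\cD u}_{\kappa P_0}+\gamma_{P_0}\big).
\end{equation}

\smallskip
\noindent{\bf Step II: stopping time.} We argue as in \cite{Le}. The \emph{successors} of $P$ are the maximal dyadic cubes $P'\subset P$ with $\mu(P'\cap E_P)>\mu(P')/(2C_1)$. They cover $E_P$ up to a null set, and their total measure is at most $\mu(P)/2$. By maximality, $\mu(P'\cap E_P)\le\mu(P')/2$. Hence $P'\setminus(E_P\cup E_{P'})$ has positive measure, and \eqref{off} yields
\[
|c_P-c_{P'}|\le\Gamma_P+\Gamma_{P'},\qquad|c_P'-c_{P'}'|\le\beta_P\Gamma_P+\beta_{P'}\Gamma_{P'} .
\]
Let $\cS$ consist of $P_0$, its successors, their successors, and so on. This family is sparse. Almost every point of $P_0$ lies in finitely many cubes of $\cS$, and lies outside $E_P$ for the smallest of them. Telescoping gives
\[
|\cX u-c_{P_0}|\le2\sum_{P\in\cS}\Gamma_P1_P,\qquad|\cW u-c_{P_0}'|\le2\sum_{P\in\cS}\beta_P\Gamma_P1_P .
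\]
Divide the second inequality by $\beta$, add the first, and use \eqref{top}. Since $\av{g}_Q\le2\av{|g|^p}_Q^{1/p}$, we obtain \eqref{sparse} by choosing first $\kappa$ large and then $\delta$ small.
\end{proof}

The term with $\epsilon$ can be absorbed without knowing in advance that $\cD u\in X$. For a sparse family $\cS$ of cubes of radius at most $R_0$, put
\[
\cB g=\sum_{P\in\cS}\norm{g}_{1,P}H_P1_P .
\]

\begin{lemma}\label{lem-abs}
Let $w\in\cA_q(K,R_0)$. Then $\norm{\cB g}_X\le C\norm{g}_X$. Moreover, there are $p>1$ and $\epsilon_0>0$ such that
\[
0\le U\in L^2(\mu),\quad0\le B\in X,\quad U\le\epsilon_0\cB\cM_pU+B
\quad\Longrightarrow\quad\norm{U}_X\le2\norm{B}_X.
\]
The constants $C,p,\epsilon_0$ depend only on $n,M_0,K,q$.
\end{lemma}

\begin{proof}
For $0\le\phi\in X'$, sparseness and Lemma \ref{lem-max} give
\[
\int\phi\,\cB g\,d\mu=\sum_{P\in\cS}\mu(P)\norm{g}_{1,P}\av{\phi}_P\le2\int\cM g\,\cM\phi\,d\mu\le C\norm{g}_X\norm{\phi}_{X'} .
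\]
This applies also to $L^2(\mu)$, since $\beta\in\cA_2$. Choose $p$ and $\epsilon_0$ so that $\mathcal K=\epsilon_0\cB\cM_p$ has norm at most $1/2$ on both $X$ and $L^2(\mu)$. As $\mathcal K$ is monotone and subadditive,
\[
U\le\mathcal K^kU+\sum_{j<k}\mathcal K^jB\qquad\text{for all }k.
\]
The first term tends to $0$ in $L^2(\mu)$. Therefore $U\le\sum_{j\ge0}\mathcal K^jB$ a.e.
\end{proof}

\section{Local $W^{1,q}$-regularity and proof of Theorem \ref{thm-loc}}\label{sec-loc}

We first remove the term $f_1$.

\begin{lemma}\label{lem-f1}
Let $\mu,q,q_*$ be as in Theorem \ref{thm-loc}\,\textup{(i)}. Let $Q$ have radius $R\le R_0/4$, and let $f_1\in L^{q_*}(Q,\mu)$. Then \eqref{eq}, with $\A=\Id$ and $\G=0$, has an energy solution $u_1$ in $Q$ such that
\[
R^{-1}\norm{u_1}_{q,Q}+\norm{\cD u_1}_{q,Q}\le CR\norm{f_1}_{q_*,Q}.
\]
\end{lemma}

\begin{proof}
By linearity and density we may assume that $f_1$ is bounded, and we may take $T=\infty$. Let $u_1$ be generated by $f_11_Q$. Let $g=(g_0,g_1)$ be bounded and supported in $Q$, with $\norm{g}_{q',Q}=1$. Let $v$ be the adjoint solution generated by $f_1^*=g_0/R$ and $\G^*=g_1$. By \eqref{dual}, it suffices to prove that $\norm{v}_{(q_*)',Q}\le CR$.

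Fix a Lebesgue point $z\in Q$ of $v$, and put $r_k=2^{1-k}R$ and $Q^k=Q_{r_k}(z)$. For $k\ge0$, let $v_k$ be generated in the same way by $g1_{Q^k\setminus Q^{k+1}}$. Take $\phi$ supported in $Q^{k+2}$ with $\norm{\phi}_{2,Q^{k+2}}=1$, and let $u_\phi$ be the forward solution generated by $f_1=\phi$. By \eqref{energy}, $\norm{u_\phi}_{2,Q^{k-1}}\le Cr_k^2$. So Lemma \ref{lem-lip} gives
\[
R^{-1}|u_\phi|+|\cD u_\phi|\le Cr_kH_{Q^k}\quad\text{in }Q^k\setminus Q^{k+1}.
\]
By \eqref{dual}, $\norm{v_k}_{2,Q^{k+2}}\le Cr_k\av{g}_{Q^k}$. By Lemma \ref{lem-lip} again, $|v_k|\le Cr_k\av{g}_{Q^k}$ in $Q^{k+3}$.

The remainder $v-\sum_{k<j}v_k$ is generated by $g1_{Q^j}$. By \eqref{energy}, its $\norm{\cdot}_{2,Q^{j+2}}$ norm is at most $Cr_j\sup|g|$. Averaging over $Q^{j+2}$ and letting $j\to\infty$, we obtain
\[
|v(z)|\le C\sum_{k\ge0}r_k\av{g}_{Q^k}.
\]

We finish with Hedberg's argument \cite{He}. Since $\beta\in A_{q'}(\nu)$, we have $\norm{H_P}_{q,P}\le C$ for all cubes $P$. Hence $\av{g}_{Q^k}\le C\norm{g}_{q',Q^k}\le C2^{kN/q'}$ by \eqref{dim}. Also $\av{g}_{Q^k}\le\cM g(z)$. As $N>q'$, it follows that $|v|\le CR(\cM g)^{1-q'/N}$. Finally, $(1-q'/N)(q_*)'=q'$, and $\cM$ is bounded on $L^{q'}(\mu)$ by Lemmas \ref{lem-fac} and \ref{lem-max}.
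\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-loc}\,\textup{(i)}]
By Lemma \ref{lem-fac}, $\beta\in\cA_q$, so Lemma \ref{lem-abs} applies to $X=L^q(\mu)$. Let $p$ and $\epsilon_0$ be as there. Let $k$ be an exponent for which \eqref{dim} holds for both $\mu$ and $\nu$. Take $\kappa$ and $\delta$ from Proposition \ref{prop-sparse} with $\epsilon=2^{-k}\epsilon_0$.

Suppose first that $f_1=0$. Let $\cO=\frac32Q$ and $d(z)=\dist(z,\Omega_T\setminus\cO)$, in the parabolic metric. Then $d\le4R$, and $d\ge R/2$ in $Q$. Consider the maximal dyadic cubes $P_0$ for which $4\kappa r_0$ is at most the value of $d$ at the centre. They tile $\cO$ up to a null set. Each $\kappa P_0$ lies in $\cO$, and on it $d\approx\kappa r_0$ and $\sup d\le2\inf d$.

We apply Proposition \ref{prop-sparse} to each $P_0$, and let $\cS$ be the union of the resulting families. By the choice of $k$,
\[
(d/R)^k\av{\cD u}_{\kappa P_0}\le C\av{\cD u}_{\cO}\quad\text{in }P_0.
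\]
Hence $U=(d/R)^k|\cD u|1_\cO$ satisfies
\[
U\le\epsilon_0\cB\cM_pU+C\cB\cM(\G1_\cO)+C\av{\cD u}_\cO\,\cB1_\cO .
\]
Lemma \ref{lem-abs} and \eqref{hol} give
\[
\norm{\cD u}_{q,Q}\le C\big(\norm{\cD u}_{2,\frac32Q}+\norm{\G}_{q,\frac32Q}\big).
\]
This is \eqref{loc}. Its variant follows from Caccioppoli's inequality
\[
\norm{\cD u}_{2,\frac32Q}\le C\big(R^{-1}\norm{u}_{2,2Q}+\norm{\G}_{2,2Q}\big).
\]

In general, take $u_1$ from Lemma \ref{lem-f1} in $2Q$. Then $u-u_1$ solves \eqref{eq} with $f_1=0$ and with $\F-(\A-\Id)Du_1$ in place of $\F$. So the previous case applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-loc}\,\textup{(ii)}]
We use solutions that depend only on $y$. Let $u'=1_{I_Q}$ and $\F=Du$. Then \eqref{loc} reads
\[
1\le C\Big(\frac{\mu(Q)}{\mu(2Q)}\Big)^{1/2}+C\Big(\frac{\mu(Q)}{\mu(2Q)}\Big)^{1/q}.
\]
So $\mu$ is doubling on small scales, and in particular \eqref{rd} holds.

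Next let $\overline{I_{2Q}}\subset J$, $u'=1/\mu$ and $\F=0$. Then \eqref{loc} gives $\norm{1/\mu}_{q,Q}\le C\norm{1/\mu}_{2,2Q}$, and the same holds for the smaller cubes. Since $q>2$, Lemma \ref{lem-self} improves this to
\[
\norm{1/\mu}_{q,Q}\le C\norm{1/\mu}_{1,2Q}\le C\frac{|I_Q|}{\mu(I_Q)}.
\]
This is \eqref{Ap} with $p=q'$ for the interval $I_Q$. The remaining intervals are handled by the observation at the start of Section \ref{sec-w}.
\end{proof}

\section{Proofs of Theorems \ref{thm-glob} and \ref{thm-w}}\label{sec-glob}

By Lemma \ref{lem-fac}, Theorem \ref{thm-glob} is the case $w=\beta$ of Theorem \ref{thm-w}. It remains to prove the latter.

\subsection{Solvability}

\begin{proof}[Proof of Theorem \ref{thm-w}\,\textup{(i)}]
If $T<\infty$, extend $\A$ and $w$ evenly across $t=T$, and extend $\G$ by zero. This changes $K$ and $\delta$ only by constant factors. So for existence we may assume $T=\infty$.

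Let $\G\in L^2(\mu)\cap X$, and let $u$ be the energy solution. Take $p$ and $\epsilon_0$ from Lemma \ref{lem-abs}, and apply Proposition \ref{prop-sparse} with $\epsilon=\epsilon_0/3$ to all dyadic cubes of one fixed radius $r_0\in(R_0/(2\kappa),R_0/\kappa]$. If $\lambda_0\ge1$ is large and $\lambda\ge\lambda_0R_0^{-2}$, then $C_\epsilon/(1+r_0\sqrt\lambda)\le\epsilon$. Therefore
\[
|\cD u|\le\epsilon_0\cB\cM_p(\cD u)+C\cB\cM\G .
\]
Lemma \ref{lem-abs} gives $\norm{\cD u}_X\le C\norm{\G}_X$. Bounded functions with bounded support are dense in $X$, and $X$ embeds in $L^1(Q,\mu+\nu)$ for every cube $Q$. So existence and the estimate follow for all $\G\in X$.

We choose $\delta$ and $\lambda_0$ so that the same estimate holds for the adjoint equation in $X'$. To prove uniqueness, let $u$ be a weak solution in $\Omega_T$ with $\G=0$ and $\cD u\in X$. Extend it by zero for $t\ge T$. Let $\G^*$ be bounded with compact support in $\{t<T\}$, and let $v$ be the adjoint solution that it generates. Then $\cD v\in X'$, and $v$ vanishes for $t$ beyond the support of $\G^*$.

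By Lemma \ref{lem-app} and a cut-off at infinity, for small $\varepsilon$ we may test the equation for $u$ with $S_\varepsilon v$, and the equation for $v$ with $S_\varepsilon u$. The terms with time derivatives coincide, because $\partial_tS_\varepsilon$ is antisymmetric for $a_0\,d\mu$. Subtracting, we get
\[
\int\G^*\cdot\cD S_\varepsilon u\,d\mu
=\int\big[\lambda(vS_\varepsilon u-uS_\varepsilon v)+\A DS_\varepsilon u\cdot Dv-\A Du\cdot DS_\varepsilon v\big]\,d\mu .
\]
Letting $\varepsilon\to0$ gives $\int\G^*\cdot\cD u\,d\mu=0$. Hence $u=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-mixed}]
For $\omega\in A_q(\bR)$, the weight $\omega(t)w_1(x)$ lies in $\cA_q$ with constant at most $K[\omega]_{A_q}$. The extrapolation theorem, in the form \cite[Theorem 2.5]{DK2}, deduces an inequality in $L^s(w_0)$ from the same inequality in $L^q(\omega)$ for all $\omega$ with $[\omega]_{A_q}$ below a bound depending only on $q$, $s$ and $[w_0]_{A_s}$. Hence, by Lemma \ref{lem-max}, $\cM_p$ is bounded on the mixed norm space and on its dual for some $p>1$. Apart from reflexivity and the density of compactly supported continuous functions, this is the only property of $X$ used in Lemmas \ref{lem-app} and \ref{lem-abs} and in the proof above.
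\end{proof}

\begin{remark}\label{rem-f1}
For $q\ge2$, a term $f_1$ can be included in Theorem \ref{thm-glob}\,(i). Let $\{\eta_j\}$ be a smooth partition of unity subordinate to cubes $Q_j$ of radius $R_0/4$ with bounded overlap, and let $u_j$ be given by Lemma \ref{lem-f1} in $Q_j$. Subtracting $\sum_j\eta_ju_j$ reduces the problem to $f_1=0$. The right-hand side of \eqref{glob} then acquires the term
\[
CR_0\Big(\sum_j\mu(Q_j)\norm{f_1}_{q_*,Q_j}^q\Big)^{1/q}.
\]
\end{remark}

\subsection{Necessity}

\begin{proof}[Proof of Theorem \ref{thm-w}\,\textup{(ii)}]
It suffices to verify \eqref{class} on cubes of radius $r\le cR_0$, with $c$ so small that all values of $\lambda$ used below are allowed. Since $w$ does not depend on $t$, \eqref{dual} and time reversal show that the hypothesis also holds with $X'$ in place of $X$.

Let $L=\mu^{-1}\dv(\mu\nabla)$ be the self-adjoint operator in $L^2(\Omega,\mu)$ with the conormal condition. The semigroup $e^{tL}$ preserves positivity and contracts $L^\infty$. We denote by $\Omega_r(x)$ the spatial projection of $Q_r(t,x)$.

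\smallskip
\noindent{\bf Step I: test functions.} Let $Q$ be an interior cube of radius $r$ and $I=I_Q$. Let $V$ equal $1$ on $I$ and $0$ outside $3I$. On each component of $3I\setminus I$, let $V$ be the affine function of $\int^y\mu$ that makes $V$ continuous. Put
\[
\psi_I(y)=\int_{J\cap(-\infty,y)}\frac V\mu\,ds\Big/\int_J\frac V\mu\,ds .
\]
By \eqref{Ap}, the denominator is comparable to $r^2/\mu(I)$. Thus $\psi_I$ increases from $0$ to $1$ on $3I$, and
\begin{equation}\label{ramp}
|L\psi_I|\le Cr^{-2},\qquad\psi_I'\approx\frac{\beta_Q}{r\beta}\quad\text{on }I.
\end{equation}

Given $x\in\overline\Omega$, let $I_\pm$ be the intervals of length $2r$ centred at $x_n\pm10r$. Multiply $\psi_{I_-}-\psi_{I_+}$ by a cut-off function of $x'$ at scale $r$, replacing $\psi_{I_-}$ by $1$ if $J=\bR_+$ and $x_n<18r$. We obtain a continuous function $\phi$ in the domain of $L$, supported in $\Omega_{Cr}(x)$, with
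\begin{equation}\label{bump}
0\le\phi\le1,\qquad\phi(x)=1,\qquad|L\phi|\le Cr^{-2}.
\end{equation}

\smallskip
\noindent{\bf Step II: averaging operators.} We use the classical route to a lower bound for the heat kernel. Lemma \ref{lem-lip}, applied to $e^{tL}g$, shows that $e^{tL}g(x)=\int k_{t,x}\,g\,d\mu$ for some $k_{t,x}\in L^2(\Omega,\mu)$. With $\omega_t=\mu(\Omega_{\sqrt t}(x))$ and $|x-\xi|\le c\sqrt t$, it gives
\[
\norm{k_{t,x}}_{L^2(\mu)}\le C\omega_t^{-1/2},\qquad
\norm{k_{t,x}-k_{t,\xi}}_{L^2(\mu)}\le C\Big(\frac{|x-\xi|}{\sqrt t}\Big)^\theta\omega_t^{-1/2}.
\]
Take $\phi$ as in \eqref{bump}, with $r$ a large multiple of $\sqrt t$. Then $e^{tL}\phi(x)\ge1-Ct/r^2\ge1/2$, and so $\norm{k_{t,x}}_{L^2(\mu)}\ge c\,\omega_t^{-1/2}$. The kernel of $e^{2tL}$ at $(x,\xi)$ is $\int k_{t,x}k_{t,\xi}\,d\mu$. It is therefore at least $c/\omega_t$ when $|x-\xi|/\sqrt t$ is small enough.

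Consequently, there is $C_2$ with the following property. If $O=\Omega_r(x_0)$, $\tau=C_2r^2$, and $g\ge0$ is supported in $O$, then
\[
e^{tL}g\ge c\fint_Og\,d\mu\quad\text{in $O$, for }\tau<t<3\tau.
\]
Take $\lambda=1/\tau$, $\F=0$ and $f_2=g(x)1_{(0,3\tau)}(t)$. In $(2\tau,3\tau)\times O$ the energy solution satisfies
\[
\sqrt\lambda\,u=\lambda\int_0^te^{-\lambda s}e^{sL}g\,ds\ge c\fint_Og\,d\mu .
\]
We insert this in the hypothesis and take the supremum over $g$. The result is
\begin{equation}\label{nec1}
\norm{1_Q}_X\norm{1_Q}_{X'}\le C\mu(Q).
\end{equation}
That is, $w/\beta\in A_q(\mu)$ on small scales. In particular, $w\,d\nu$ and $w^*d\nu$ are locally finite and doubling.

\smallskip
\noindent{\bf Step III: the flux.} Let $Q$ be interior with radius $r$, let $I=I_Q$, and let $I_+=I+10r$. Let $\chi(z')$ be a cut-off function at parabolic scale $r$ that equals $1$ on the projection of $Q$. By \eqref{ramp}, $u=\chi(\psi_I-\psi_{I_+})$ solves the model equation with $\lambda=r^{-2}$, $\F=0$ and $|f_2|\le Cr^{-1}1_{CQ}$. Moreover, $|Du|\ge c\beta_Q/(r\beta)$ in $Q$. The hypothesis and the doubling property give
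\begin{equation}\label{nec2}
\norm{1_Q\beta_Q/\beta}_X\le C\norm{1_Q}_X,\qquad\norm{1_Q\beta_Q/\beta}_{X'}\le C\norm{1_Q}_{X'} .
\end{equation}

A cube $Q$ that is not interior is covered, with bounded overlap, by interior cubes $P\subset CQ$ whose radii are comparable to their distances from the boundary. For these cubes $\beta_P\approx1\approx\beta_Q$. Summing the $q$-th and the $q'$-th powers over $P$, we see that \eqref{nec2} holds for $Q$ as well.

Finally, \eqref{nec1}, \eqref{nec2} and $\mu(Q)=\beta_Q\nu(Q)$ give
\[
\norm{1_Q}_X\norm{1_Q/\beta}_{X'}\le C\nu(Q),\qquad\norm{1_Q/\beta}_X\norm{1_Q}_{X'}\le C\nu(Q).
\]
These are the two conditions in \eqref{class}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGP} A. Kh. Balci, L. Diening, R. Giova, and A. Passarelli di Napoli, \emph{Elliptic equations with degenerate weights}, arXiv:2003.10380.

\bibitem{Bl} S. Bloom, \emph{A commutator theorem and weighted BMO}, Trans. Amer. Math. Soc. 292 (1985), 103--122.

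\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{Ca} A. P. Calder\'on, \emph{Inequalities for the maximal function relative to a metric}, Studia Math. 57 (1976), 297--306.

\bibitem{CMP} D. Cao, T. Mengesha, and T. Phan, \emph{Weighted $W^{1,p}$ estimates for weak solutions of degenerate and singular elliptic equations}, arXiv:1612.05583.

\bibitem{DK1} H. Dong and D. Kim, \emph{Parabolic and elliptic systems in divergence form with variably partially BMO coefficients}, arXiv:0902.0390.

\bibitem{DK2} H. Dong and D. Kim, \emph{On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights}, Trans. Amer. Math. Soc. 370 (2018), 5081--5130.

\bibitem{DP1} H. Dong and T. Phan, \emph{Regularity theory for parabolic equations with singular degenerate coefficients}, arXiv:1802.09294.

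\bibitem{DP2} H. Dong and T. Phan, \emph{On parabolic and elliptic equations with singular or degenerate coefficients}, arXiv:2007.04385.

\bibitem{FKS} E. B. Fabes, C. E. Kenig, and R. P. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations 7 (1982), 77--116.

\bibitem{FP} J. Fang and T. Phan, \emph{Non-homogeneous parabolic conormal boundary problem with singular-degenerate coefficients}, arXiv:2611.23210.

\bibitem{HL} Q. Han and F. Lin, \emph{Elliptic Partial Differential Equations}, Courant Lecture Notes in Mathematics 1, Amer. Math. Soc., 1997.

\bibitem{HS} A. Hassell and A. Sikora, \emph{Riesz transforms in one dimension}, arXiv:0712.2085.

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{KR} I. Kim and J. Ryu, \emph{Weighted $L_p$-theory for degenerate and singular elliptic equations with variably partially BMO coefficients}, arXiv:2612.10565.

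\bibitem{Kr} N. V. Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations 32 (2007), 453--475.

\bibitem{Le} A. K. Lerner, \emph{A pointwise estimate for the local sharp maximal function with applications to singular integrals}, Bull. Lond. Math. Soc. 42 (2010), 843--856.

\bibitem{MP} T. Mengesha and T. Phan, \emph{Weighted $W^{1,p}$ estimates for weak solutions of degenerate elliptic equations with coefficients degenerate in one variable}, arXiv:1612.07371.

\bibitem{MNS} G. Metafune, L. Negro, and C. Spina, \emph{$L^p$ estimates for the Caffarelli--Silvestre extension operators}, J. Differential Equations 316 (2022), 290--345.

\bibitem{SWW} O. Saari, H.-Y. Wang, and Y. Wei, \emph{Sparse gradient bounds for divergence form elliptic equations}, arXiv:2402.16213.

\bibitem{SU} A. Schikorra and M. Ulmer, \emph{Failure of Calder\'on--Zygmund estimates for degenerate elliptic PDEs with $A_p$-weights when $p>2$}, arXiv:2605.15414.

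\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Mathematics 1381, Springer, 1989.

\end{thebibliography}

\end{document}
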